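\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mux}{\mathrm{mux}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{A Layered Upper Bound on the Network Function Computing Capacity and the Nonexistence of a Computable Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
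\maketitle

\begin{abstract}
We study the zero-error computation of a target function at the single sink of a directed acyclic network. The best known upper bound on the computing capacity that applies to every network and every function is the strong-partition bound of Guang, Yeung, Yang and Li. We prove a new bound of the same generality, given by the value of a single-letter game. It is computable, never exceeds the strong-partition bound, and can be smaller by an arbitrarily large factor. It is tight for every target function when the sink is fed by any number of relays that observe nested sets of sources. By a separate argument, we show that the capacity for the binary maximum function over the reverse butterfly network lies between $1.730$ and $1.997$, so the strong-partition bound $2$ is not even asymptotically achievable there. Finally, we prove that no computable general upper bound is always tight. Building on the undecidability of subgroup tests, we show that the computing capacity is uncomputable, even for Boolean functions, and that the additive error of every computable upper bound is unbounded.
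\end{abstract}

\section{Introduction}

In {\it network function computation}, data are held at several source nodes of a directed acyclic network, and a sink node must evaluate a given function of these data without error. The links have limited capacity, and every node may code over what it receives. The largest number of evaluations per use of the network that can be approached is the {\it computing capacity}.

An exhaustive search through codes approaches the capacity from below, so the essential difficulty is to bound it from above. An upper bound is called {\it general} if it applies to all networks and all functions. This paper improves the best known general upper bound, and then determines whether such improvements can ever lead to a computable bound that is always tight.

\subsection{Related Works}

Appuswamy {\it et al.} \cite{AFKZ} proposed a cut-set bound for this model, which Huang {\it et al.} \cite{HTYG} corrected so that it holds in general. Guang, Yeung, Yang and Li \cite{GYYL} strengthened it by means of strong partitions of a cut set. Their result remains the reference general bound in recent work \cite{GYZ,XuGe}. They also showed that its value $2$ for the binary maximum function over the reverse butterfly network is attained by no code, and gave a code of rate $3/2$. This left open whether the capacity of that example is $2$. Entropy arguments for variable-length versions of the model were developed in \cite{TR,GYZ}.

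The tightness of the bound in \cite{GYYL} was examined in \cite{WYL,GZ}. Guang and Zhang \cite{GZ} proved that it is not tight, by solving a two-encoder problem for the binary arithmetic sum in which one encoder observes both sources and the other observes only one. A single-letter rate region for this two-encoder problem with an arbitrary function, expressed by covering numbers, was recently obtained in \cite{Asym}. These results concern particular topologies.

On the negative side, Li \cite{Li} and K\"uhne and Yashfe \cite{KY} proved the undecidability of exact feasibility problems in network coding and for entropy functions. Such results do not by themselves prevent a capacity from being computable to any desired precision. To rule that out we use the theorem on subgroup tests with which Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV} refuted the Aldous--Lyons conjecture.

\subsection{Contributions and Organization of the Paper}

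Section~\ref{sec:model} presents the model and the bound of \cite{GYYL}. Section~\ref{sec:bound} states our general upper bound (Theorem~\ref{thm:main}), which is never worse than that bound and can be better by any factor. We show that it is computable, and that it gives the exact capacity of every function over nested networks with sufficiently wide source links (Theorem~\ref{thm:nested}). For two relays this is a different formula for a case covered by \cite{Asym}; to our knowledge the result is new for three or more. Section~\ref{sec:proof} proves the bound.

Section~\ref{sec:butterfly} shows that the capacity of the reverse butterfly example is strictly less than $2$, and also improves the lower bound $3/2$ (Theorem~\ref{thm:butterfly}).

The result one would most like is a general upper bound that can be evaluated and always equals the capacity. Section~\ref{sec:uncomp} proves that none exists (Theorem~\ref{thm:halting} and Corollary~\ref{cor:nobound}). This excludes not only a finite formula, but also any algorithmic hierarchy of upper bounds converging to the capacity. Section~\ref{sec:concl} lists what remains open.

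\section{Model and Preliminaries}\label{sec:model}

\subsection{Network Function Computation Model}

A {\it network} $\mN$ is a finite directed acyclic multigraph with a set $S=\{\sigma_1,\dots,\sigma_s\}$ of source nodes and a sink $\rho\notin S$. Source nodes have no incoming edges, and every node has a directed path to $\rho$. Let $\mA$ be a finite alphabet and $f:\mA^s\to\mathcal{O}$ a nonconstant {\it target function}. Logarithms and entropies are to the base $|\mA|$, and $[k]=\{1,\dots,k\}$.

In a $(k,n)$ {\it code}, each source holds a column in $\mA^k$, and each edge $e$ carries a message $g_e\in\mA^n$. This message is a function of the column held by the tail of $e$ if the tail is a source, and of the messages entering the tail otherwise. We write $\vec x_J$ for the matrix of the columns held by $J\subseteq S$, and $x_J(i)$ for its $i$th row. Functions of a row are applied to matrices row by row. For every $\vec x_S$, the sink must recover $f(\vec x_S)$ from its incoming messages. The {\it computing capacity} $\mC(\mN,f)$ is the supremum of $k/n$ over all such codes.

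For an edge set $C$, let $g_C=(g_e:e\in C)$. Let $I_C$ be the set of sources all of whose paths to $\rho$ meet $C$, let $K_C$ be the set of sources with at least one such path, and let $J_C=K_C\setminus I_C$. Thus $g_C$ depends only on $\vec x_{K_C}$. We call $C$ a {\it cut set} if $I_C\ne\emptyset$, and denote the family of cut sets by $\Lambda(\mN)$.

\subsection{The Existing Upper Bound}

Fix a cut set $C$, put $I=I_C$ and $J=J_C$, and fix $a_J\in\mA^J$. For $x_I\in\mA^I$, let $F(x_I)$ be the map
\[
d\longmapsto f(x_I,a_J,d),\qquad d\in\mA^{S\setminus(I\cup J)}.
\]
When $I$ is written as a disjoint union $L\cup I_1\cup\dots\cup I_m$, let $F_l(x_I)$ be the map
\[
c\longmapsto F(x_L,x_{I_l},c),\qquad c\in\mA^{I\setminus(L\cup I_l)},
\]
and put $F^*=(F_1,\dots,F_m)$. The values of $F$ label the $(I,a_J)$-equivalence classes of \cite{HTYG}. For $x_L=a_L$, the values of $F_l$ label the $(I_l,a_L,a_J)$-equivalence classes of \cite{GYYL}.

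A partition $\{C_1,\dots,C_m\}$ of $C$ is {\it strong} if $I_{C_l}\neq\emptyset$ for all $l$ and $I_{C_l}\cap K_{C_j}=\emptyset$ for $l\ne j$.\footnote{The arXiv text of \cite{GYYL} asks only that $I_{C_l}\cap I_{C_j}=\emptyset$, but its proof uses that $g_{C_j}$ does not depend on the sources in $I_{C_l}$, which is what the condition above guarantees. The weaker condition does not suffice. Give each of two sources one edge to $\rho$ and many edges to a node $v$, add a path $v\to v'\to\rho$, and let $f$ test equality. The capacity is at least $\log_2|\mA|$, whereas pairing each direct edge with one edge of the path would give the bound $2$.} For such a partition take $I_l=I_{C_l}$, and let $N(a_L,\omega)$ be the number of values of $F^*$ on the inputs with $x_L=a_L$ and $F(x_I)=\omega$. Let $n_{C,f}$ be the maximum of
\begin{equation}\label{eq:count}
\sum_{\omega}\max_{a_L}N(a_L,\omega)
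\end{equation}
over all $a_J$ and all strong partitions of $C$. Clearly $n_{C,f}\le|\mA|^{|I_C|}$. With $1/0=\infty$, the main theorem of \cite{GYYL} is
\begin{equation}\label{eq:old}
\mC(\mN,f)\le\mU_0(\mN,f)\triangleq\min_{C\in\Lambda(\mN)}\frac{|C|}{\log n_{C,f}}.
\end{equation}

The following networks show what this bound misses.

\begin{defn}\label{def:nested}
Let $\emptyset\neq L_1\subseteq\dots\subseteq L_{r+1}=S$. A nested network of width $b$ has relays $v_1,\dots,v_{r+1}$, with $b$ parallel edges from each source in $L_j$ to $v_j$, and a nonempty set $D_j$ of parallel edges from $v_j$ to $\rho$.
\end{defn}

\begin{example}\label{ex:1}
Let $\mA=\{0,1\}$, $\ell\ge1$, $t=2^\ell$ and $w=t\ell$. There are $s=tw+\ell$ sources. The first $tw$ form $L_1$ and hold $t$ words $y_1,\dots,y_t$ of $w$ bits each. The other $\ell$ hold an address $p\in[t]$, and $f=y_p$. Take the nested network with $r=1$, $|D_1|=w$, $|D_2|=\ell$ and width $s$.

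We claim that $\mU_0\ge1$. A cut set with $|C|\ge s$ has $n_{C,f}\le2^{|C|}$. If $|C|<s$, then every cut set contained in $C$ contains $D_2$, so the only strong partition of $C$ is $\{C\}$. If moreover $D_1\subseteq C$, then $I_C=S$ and $n_{C,f}=2^w$. Otherwise $I_C$ consists of the address sources and $n_{C,f}\le2^\ell$. In both cases $n_{C,f}\le2^{|C|}$.
\end{example}

In this example \eqref{eq:old} treats $D_1\cup D_2$ as a single channel. But $v_1$ has to choose its message without knowing the address, and the address may then point to a word about which that message says little. Our bound captures this order of choices.

\section{The Layered Upper Bound}\label{sec:bound}

\subsection{Statement of the Bound}

\begin{defn}\label{def:layer}
Let $C$ be a cut set and $I=I_C$. A layered partition $\mP$ of $C$ consists of a partition of $C$ into nonempty sets $D_1,\dots,D_r,C_1,\dots,C_m$, where $r\ge0$ and $m\ge1$, a chain $L_1\subseteq\dots\subseteq L_r\subseteq L\subseteq I$, and a partition of $I\setminus L$ into possibly empty sets $I_1,\dots,I_m$, such that
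\[
K_{D_j}\cap I\subseteq L_j\quad(1\le j\le r),\qquad K_{C_l}\cap I\subseteq L\cup I_l\quad(1\le l\le m).
\]
We put $L_0=\emptyset$, $L_{r+1}=I$ and $D_{r+1}=C_1\cup\dots\cup C_m$.
\end{defn}

Given $\mP$ and $a_J$, two players construct random variables $X_1,U_1,\dots,X_r,U_r,X_{r+1}$, in this order. Write $U^j=(U_1,\dots,U_j)$. The variable $X_j$ takes values in $\mA^{L_j}$, and its restriction to $L_{j-1}$ is $X_{j-1}$. In round $j$:
\begin{itemize}
\item the {\it maximizer} chooses the conditional distribution $P_j$ of $X_j$ given $(X_{j-1},U^{j-1})$;
\item if $j\le r$, the {\it minimizer} then chooses a finite alphabet for $U_j$ and the conditional distribution $Q_j$ of $U_j$ given $(X_j,U^{j-1})$.
\end{itemize}
Let $X=X_{r+1}$, let $X_L$ be its restriction to $L$, and write $F=F(X)$ and $F^*=F^*(X)$. Define
\begin{align*}
R_j&=\MI(X_j;U_j\mid U^{j-1}),\qquad 1\le j\le r,\\
R_{r+1}&=H(F\mid U^r)+H(F^*\mid F,X_L,U^r).
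\end{align*}
The payoff is $\max_jR_j/|D_j|$, and the value of the game is
\begin{equation}\label{eq:game}
\tau(\mP,a_J)=\sup_{P_1}\inf_{Q_1}\cdots\sup_{P_r}\inf_{Q_r}\sup_{P_{r+1}}\ \max_{1\le j\le r+1}\frac{R_j}{|D_j|}.
\end{equation}
Let $\tau_{C,f}$ be the maximum of $\tau(\mP,a_J)$ over the finitely many choices of $\mP$ and $a_J$.

\begin{thm}\label{thm:main}
For every network $\mN$ and every target function $f$,
\begin{equation}\label{eq:new}
\mC(\mN,f)\le\mU(\mN,f)\triangleq\min_{C\in\Lambda(\mN)}\frac1{\tau_{C,f}}.
\end{equation}
Moreover, $\mU(\mN,f)\le\mU_0(\mN,f)$ always holds, and the ratio $\mU_0/\mU$ is unbounded, even for $\mA=\{0,1\}$.
\end{thm}

We prove \eqref{eq:new} in Section~\ref{sec:proof}, and the two comparisons here. A strong partition is a layered partition with $r=0$ and $I_l=I_{C_l}$. For each $\omega$, choose a maximizing $a_L$ in \eqref{eq:count}, and choose one input for each of the $N(a_L,\omega)$ values of $F^*$ counted there. Let $X$ be uniform on the chosen inputs. Then $F$ determines $X_L$, and $(F,F^*)$ determines $X$. Hence $R_1=H(F,F^*)$ is the logarithm of \eqref{eq:count}. This gives $\tau_{C,f}\ge(\log n_{C,f})/|C|$, and so $\mU\le\mU_0$. The next example shows that the ratio is unbounded.

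\begin{example}
In Example~\ref{ex:1}, take $C=D_1\cup D_2$, $r=m=1$ and $L=L_1$. The maximizer makes the words $Y_1,\dots,Y_t$ independent and uniform. Given $U_1=u$, it then selects an address $p$ that maximizes $H(Y_p\mid U_1=u)$. Thus
\[
tR_2\ge\sum_{p}H(Y_p\mid U_1)\ge H(Y_1,\dots,Y_t\mid U_1)=tw-R_1.
\]
If the payoff is $\lambda$, then $tw\le R_1+tR_2\le\lambda(w+t\ell)=2\lambda w$. Therefore $\mU\le2/t$, while $\mU_0\ge1$.
\end{example}

\subsection{Evaluation of the Bound}

The alphabets in \eqref{eq:game} are unrestricted, but they can be bounded at a small cost.

\begin{lemma}\label{lem:alphabet}
Given a rational $\epsilon>0$, one can compute an integer $N$ such that the minimizer can keep the payoff at most $\tau(\mP,a_J)+2\epsilon$ using only the alphabet $[N]$. Consequently, $\mU(\mN,f)$ can be computed to any prescribed precision.
\end{lemma}

\begin{IEEEproof}
Using a fine grid, divide the simplex of distributions on each $\mA^{L_j}$ into at most $N$ convex cells, on each of which the entropy varies by at most $\epsilon$. The minimizer privately simulates an unrestricted strategy with payoff at most $\tau(\mP,a_J)+\epsilon$. Let $\tilde U_j$ be the cell that contains the conditional distribution of $X_j$ given $U^j$. In place of $Q_j$, the minimizer announces the conditional distribution of $\tilde U_j$ given $(X_j,\tilde U^{j-1})$. Since $\tilde U^j$ is a function of $U^j$, the maximizer's reply is also a legal move in the simulation. By induction, $(X_j,\tilde U^j)$ has the same distribution in both games.

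The cells are convex, so $H(X_j\mid\tilde U^j)\le H(X_j\mid\tilde U_j)\le H(X_j\mid U^j)+\epsilon$. Also, $X_{j+1}$ is independent of $U^j$ given $(X_j,\tilde U^j)$. Hence
\[
\MI(X_{j+1};U^j\mid\tilde U^j)=\MI(X_j;U^j\mid\tilde U^j)\le\epsilon.
\]
Now replace $U$ by $\tilde U$. In $R_j=H(X_j\mid U^{j-1})-H(X_j\mid U^j)$, the first entropy grows by at most $\epsilon$ and the second does not decrease. In $R_{r+1}$, the first term grows by at most $\epsilon$, and the second is unchanged because $X_L$ contains $X_r$. This proves the first assertion.

With the alphabets fixed, the payoff is a computable function on a product of simplices, with a computable modulus of continuity. The value of the restricted game can therefore be approximated on a grid. Finally, $\max_C\tau_{C,f}\ge1/\mU_0>0$, so its reciprocal is computable too.
\end{IEEEproof}

\subsection{Computing an Arbitrary Function over a Nested Network}

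For a nested network, let $\tau$ be the value \eqref{eq:game} for the sets $D_j$ and $L_j$ of Definition~\ref{def:nested}, with $m=1$ and $L=L_r$. Here $R_{r+1}=H(f(X)\mid U^r)$. The number $\tau$ does not depend on the width. It is positive, because a maximizer who always draws the new symbols uniformly and independently obtains $\sum_jR_j=\MI(X;U^r)+H(f(X)\mid U^r)\ge H(f(X))>0$.

\begin{thm}\label{thm:nested}
For every target function $f$ and every nested network $\mN$ of width $b\ge1/\tau$,
\[
\mC(\mN,f)=\mU(\mN,f)=1/\tau.
\]
\end{thm}

\begin{IEEEproof}
By \eqref{eq:new}, it suffices to approach the rate $1/\tau$. Fix $\epsilon$ and a strategy as in Lemma~\ref{lem:alphabet}. Let $k$ be large and $n=\lceil k(\tau+3\epsilon)\rceil$. Since $bn\ge k$, the relay $v_j$ can be sent all of $\vec x_{L_j}$.

We define $\vec u_1,\dots,\vec u_r\in[N]^k$ successively. Let $P_j$ be the empirical conditional distribution of $\vec x_{L_j}$ given $(\vec x_{L_{j-1}},\vec u^{\,j-1})$, with a fixed default for conditions that do not occur. Let $Q_j$ be the strategy's reply. By rounding, choose a joint type $\Pi_j$ for $(X_j,U^j)$ that extends the type of $(\vec x_{L_j},\vec u^{\,j-1})$ and is within $O(1/k)$ of the product of that type with $Q_j$.

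We use the standard type covering argument \cite{CK}. For each $\vec u^{\,j-1}$ and $\Pi_j$, there is a list of at most $|\mA|^{k\Delta+O(\log k)}$ sequences, where $\Delta=\MI_{\Pi_j}(X_j;U_j\mid U^{j-1})$, with the following property. For every $\vec x_{L_j}$ having the appropriate joint type with $\vec u^{\,j-1}$, some member $\vec u_j$ of the list gives $(\vec x_{L_j},\vec u^{\,j})$ the type $\Pi_j$. Indeed, a uniformly random sequence of the right conditional type given $\vec u^{\,j-1}$ serves a given $\vec x_{L_j}$ with probability at least $|\mA|^{-k\Delta-O(\log k)}$, and a union bound applies. Fix these lists, and let $\vec u_j$ be the first suitable member.

Because the sets $L_j$ are nested, $v_j$ can compute $\vec u_1,\dots,\vec u_j$. For $j\le r$, it sends $\Pi_j$ and the position of $\vec u_j$ in the list. The last relay sends the joint type of $(f(\vec x_S),\vec u^{\,r})$ and the position of $f(\vec x_S)$ in its conditional type class. The sink recovers $\vec u_1,\dots,\vec u_r$ and then $f(\vec x_S)$.

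Define $P_{r+1}$ empirically as well. By induction, all the types above are within $O(1/k)$ of the distributions produced by the play $P_1,Q_1,\dots,P_{r+1}$. By uniform continuity of entropy, $v_j$ sends at most $kR_j+o(k)\le k|D_j|(\tau+2\epsilon)+o(k)$ symbols, uniformly in $\vec x_S$. For large $k$ this is at most $n|D_j|$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to prove \eqref{eq:new}. Fix a $(k,n)$ code, a cut set $C$, a layered partition $\mP$ and $a_J$. Set every row of $\vec x_J$ to $a_J$, so that $g_C$ is a function of $\vec x_I$. We shall give the minimizer a strategy with payoff at most $n/k$.

\subsection{Information Carried by a Cut Set}

The following lemma adapts the equivalence-class arguments of \cite{HTYG,GYYL}.

\begin{lemma}\label{lem:decode}
The messages $g_C$ determine $F(\vec x_I)$, and the pair $(g_C,\vec x_L)$ determines $F^*(\vec x_I)$.
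\end{lemma}

\begin{IEEEproof}
The messages entering $\rho$ are determined by $g_C$ and $\vec x_{S\setminus I}$. The sources outside $I\cup J$ do not affect $g_C$. Setting all their rows to $d$, we obtain $f(x_I(i),a_J,d)$ from $g_C$ for every $i$ and $d$. This is the first assertion.

For the second, fix $l$ and $c$, and replace every row of $\vec x_{I\setminus(L\cup I_l)}$ by $c$. By Definition~\ref{def:layer}, the messages on $C_l$ do not change, and the new messages on $C\setminus C_l$ can be computed from $\vec x_L$ and $c$. The first assertion now yields $F(x_L(i),x_{I_l}(i),c)$ for every $i$.
\end{IEEEproof}

\subsection{Derivation of the Bound}

The auxiliary variables will consist of messages and past rows, as in \cite{AK,Wyner}. The additional point is that a zero-error code works for all inputs, so the later sources may be generated from the earlier messages.

During the play, the minimizer constructs random matrices $\vec X_j$ with rows in $\mA^{L_j}$, each extending the previous one. Let $\vec X_j^{<i}$ denote the first $i-1$ rows. For $j\le r$, put $M_j=g_{D_j}(\vec X_j)$, which is well defined by Definition~\ref{def:layer}, and
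\[
V_{j,i}=(i,M^j,\vec X_j^{<i}),\qquad M^j=(M_1,\dots,M_j).
\]
Note that $V_{j,i}$ determines $V_{j',i'}$ whenever $j'\le j$ and $i'\le i$. Let $T$ be uniform on $[k]$ and independent of everything else.

When the maximizer announces $P_j$, the minimizer draws the rows of $\vec X_j$ independently given $\vec X_{j-1}$, the $i$th row according to
\[
P_j(\,\cdot\mid X_{j-1}(i),V_{1,i},\dots,V_{j-1,i}).
\]
If $j\le r$, it then announces as $Q_j$ the conditional distribution of $V_{j,T}$ given $(X_j(T),V_{1,T},\dots,V_{j-1,T})$. By induction, we may identify $X_j$ with $X_j(T)$ and $U_j$ with $V_{j,T}$.

The distributions used for the rows before $i$ are determined by $V_{j-1,i}$. Hence $\vec X_j^{<i}$ and $X_j(i)$ are independent given $V_{j-1,i}$. For $j=1$ the rows are simply i.i.d. It follows that, for $1\le j\le r+1$ and every function $\varphi$,
\begin{equation}\label{eq:markov}
kH(\varphi(X_j)\mid U^{j-1})=\sum_{i=1}^kH\big(\varphi(X_j(i))\mid M^{j-1},\vec X_j^{<i}\big).
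\end{equation}

Let $j\le r$. By \eqref{eq:markov} and the chain rule, $kH(X_j\mid U^{j-1})=H(\vec X_j\mid M^{j-1})$. By the definition of $V_{j,i}$, we also have $kH(X_j\mid U^j)=H(\vec X_j\mid M^j)$. Subtracting gives
\[
kR_j=H(M_j\mid M^{j-1})\le n|D_j|.
\]

For the last round, write $\vec X=\vec X_{r+1}$, $\vec F=F(\vec X)$ and $\vec F^*=F^*(\vec X)$. Since $\vec X^{<i}$ determines $\vec F^{<i}$, \eqref{eq:markov} gives
\[
kH(F\mid U^r)\le H(\vec F\mid M^r).
\]
The matrix $\vec X_r$ is part of $\vec X_L$. Given $\vec X_r$, the rows of $\vec X$ are independent, and the distribution of the $i$th depends only on $(X_r(i),V_{r,i})$. Therefore
\[
kH(F^*\mid F,X_L,U^r)=H(\vec F^*\mid\vec F,\vec X_L).
\]
Using Lemma~\ref{lem:decode} and the fact that $\vec X_L$ determines $M^r$, we conclude that
\begin{align*}
n|D_{r+1}|\ge H(g_C\mid M^r)&=H(\vec F\mid M^r)+H(g_C\mid\vec F,M^r)\\
&\ge H(\vec F\mid M^r)+H(g_C\mid\vec F,\vec X_L)\\
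&\ge H(\vec F\mid M^r)+H(\vec F^*\mid\vec F,\vec X_L)\ \ge\ kR_{r+1}.
\end{align*}
Thus $\tau(\mP,a_J)\le n/k$, and Theorem~\ref{thm:main} is proved.

\section{The Reverse Butterfly Network}\label{sec:butterfly}

From now on $\mA=\{0,1\}$, and we omit the arrows on vectors. The reverse butterfly network has the edges
\begin{gather*}
e_1:\sigma_1\to v_3,\quad e_2:\sigma_1\to v_1,\quad e_3:\sigma_2\to v_1,\quad e_4:\sigma_2\to v_4,\quad e_5:v_1\to v_2,\\
e_6:v_2\to v_3,\quad e_7:v_2\to v_4,\quad e_8:v_3\to\rho,\quad e_9:v_4\to\rho.
\end{gather*}
For $f=\max$, it is shown in \cite{GYYL} that $\mU_0=2$. The next theorem is not derived from Theorem~\ref{thm:main}; its proof combines several cut sets.

\begin{thm}\label{thm:butterfly}
For the reverse butterfly network $\mN$,
\[
1.730<\frac{3\log3-1}{2\log3-1}\le\mC(\mN,\max)<1.997.
\]
\end{thm}

By complementing the inputs and the output, we may take $f(x,y)=xy$. We write $g_j$ for $g_{e_j}$.

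\subsection{The Lower Bound}

Two products can be computed as follows. Send $x_2$ on $e_2$, $y_1$ on $e_3$, and $x_2\oplus y_1$ on $e_5,e_6,e_7$. Send $(x_1,x_1x_2)$ on $e_1$ and $(y_2,y_1y_2)$ on $e_4$; each of these pairs takes three values. Then $v_3$ sends $x_1(x_2\oplus y_1)\oplus x_1x_2=x_1y_1$, and $v_4$ likewise sends $x_2y_2$. Asymptotically this costs $\log3$ bits on $e_1,e_4$ and one bit on each other edge.

The code of \cite{GYYL} computes three products, with one bit on $e_1,e_4$ and at most two bits elsewhere. It routes $x_1$ and $y_1$ through $e_1$ and $e_4$, forms the other two products at $v_1$, and delivers one of them on each side. Use the two codes in the proportion $1:(\log3-1)$. This computes $3\log3-1$ products with a load of at most $2\log3-1$ on every edge.

\subsection{The Upper Bound}

We use conditionally independent copies, in the manner of Zhang and Yeung \cite{ZY}. Fix a $(k,n)$ code. Let $X,Y\in\{0,1\}^k$ have i.i.d.\ rows $(x,y)$, where $00$ and $11$ have probability $1/3$ each, and $01$ and $10$ have probability $1/6$ each. Both $X$ and $Y$ are uniform. The row-wise product $Z=XY$ satisfies
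\begin{equation}\label{eq:sumH}
H(Z)+H(X,Y)=(2\log3-\tfrac13)k>2.8365\,k.
\end{equation}
Let $G_j$ be the message on $e_j$. The pair $(G_1,G_2)$ determines $X$, because the second source might hold the all-one vector. Hence $\MI(G_1;G_2)\le2n-k$, and likewise $\MI(G_3;G_4)\le2n-k$.

Given $(X,Y)$, draw $X^{(1)},\dots,X^{(19)}$ uniformly from $g_2^{-1}(G_2)$ and $Y^{(1)},\dots,Y^{(19)}$ uniformly from $g_3^{-1}(G_3)$, all independently. Let $\Theta$ consist of the $38$ messages $g_1(X^{(p)})$ and $g_4(Y^{(p)})$. They are independent given $(X,Y)$, and each has mutual information $\MI(G_1;G_2)$ or $\MI(G_3;G_4)$ with $(X,Y)$. So
\begin{equation}\label{eq:key}
\MI(\Theta;Z)+\MI(\Theta;X,Y\mid Z)=\MI(\Theta;X,Y)\le38(2n-k).
\end{equation}
Since $(G_8,G_9)$ determines $Z$,
\begin{align*}
3n&\ge H(G_5\mid\Theta)+H(Z)+H(G_8,G_9\mid Z,\Theta,G_5)\\
&=H(Z)+\MI(G_5;Z\mid\Theta)+\MI(G_5,G_8,G_9;X,Y\mid Z,\Theta).
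\end{align*}
Adding \eqref{eq:key}, we get
\begin{equation}\label{eq:79}
79n-38k\ge H(Z)+H(X,Y)-H(Z\mid\Theta,G_5)-H(X,Y\mid Z,\Theta,G_5,G_8,G_9).
\end{equation}

Replacing $X$, $Y$, or both by copies does not change the message on $e_5$. By simulating the rest of the network, we can therefore compute every $X^{(p)}Y^{(q)}$ from $(\Theta,G_5)$, every $XY^{(q)}$ from $(\Theta,G_5,G_8)$, and every $X^{(p)}Y$ from $(\Theta,G_5,G_9)$. Put $\hat X=\max_pX^{(p)}$ and $\hat Y=\max_qY^{(q)}$, row by row. Then $\hat X\hat Y$, $X\hat Y$ and $\hat XY$ can be computed from the same data, respectively. The two conditional entropies in \eqref{eq:79} thus total at most the sum, over all rows, of
\[
\Delta=H(xy\mid\hat x\hat y)+H(x,y\mid xy,x\hat y,\hat xy,\hat x\hat y),
\]
where lower-case letters denote the entries in the row. We claim that $\Delta\le1.277$.

We bound entropy by cross-entropy. For the first term, use the conditional distribution $q$ with $q(1|1)=3/5$ and $q(1|0)=1/32$. For the second, observe that the four products determine $(x,y)$ unless they all vanish. In that case assign probabilities $1/2,1/4,1/4$ to $00,01,10$. This gives
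\begin{equation}\label{eq:loss}
\Delta\le\E\Big[-\log q(xy\mid\hat x\hat y)+(1+x+y)\,\ind{xy=x\hat y=\hat xy=\hat x\hat y=0}\Big].
\end{equation}

We may sample the copies in advance for every fiber of $g_2$ and $g_3$. Once these samples and the other rows of $(X,Y)$ are fixed, we have $\hat x=\phi(x)$ and $\hat y=\psi(y)$ for some maps $\phi,\psi:\{0,1\}\to\{0,1\}$. The random pair $(\phi,\psi)$ is independent of $(x,y)$. The following table gives the expectation in \eqref{eq:loss}, rounded up, for each value of this pair. Each entry is a sum over the four values of $(x,y)$.
\[
\begin{array}{c|cccc|r}
\phi\backslash\psi&\id&1&0&\neg&\mu(\phi)\\\hline
\id&1.277&1.156&2.698&2.577&0\\
1&1.156&1.127&2.364&2.336&-0.075\\
0&2.698&2.364&2.698&2.364&1.425\\
\neg&2.577&2.336&2.364&2.123&1.350
\end{array}
\]
The last column lists $\mu(\phi)=0.075\,\big(19\cdot\ind{\phi(1)=0}-\ind{\phi(0)=1}\big)$. Every entry is at most $1.277+\mu(\phi)+\mu(\psi)$.

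The vectors $X,X^{(1)},\dots,X^{(19)}$ are exchangeable. Considering the events that exactly one of them has a $1$ in the given row, we find
\[
\Pr(x=0,\hat x=1)\ge19\Pr(x=1,\hat x=0).
\]
Since $x$ is uniform, this says that $\E\mu(\phi)\le0$. Similarly $\E\mu(\psi)\le0$, and the claim follows.

Now \eqref{eq:sumH} and \eqref{eq:79} give $79n\ge39.5595\,k$. Since $79/39.5595<1.997$, Theorem~\ref{thm:butterfly} is proved.

\section{No Computable Upper Bound Is Always Tight}\label{sec:uncomp}

\begin{thm}\label{thm:halting}
There is an algorithm that maps each Turing machine to a network $\mN$ and a target function $f:\{0,1\}^s\to\{0,1\}$ such that $\mC(\mN,f)=1$ if the machine halts, and $\mC(\mN,f)<1$ if it does not.
\end{thm}

Call a function $\mB(\mN,f)\ge\mC(\mN,f)$ an {\it effective upper bound} if an algorithm, given $(\mN,f)$, lists rational numbers whose infimum is $\mB(\mN,f)$. Examples are $\mU_0$, $\mU$, any other computable upper bound, and the limit of any algorithmically generated hierarchy of linear or semidefinite programming bounds.

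\begin{cor}\label{cor:nobound}
For every effective upper bound $\mB$, the difference $\mB-\mC$ is unbounded, even over Boolean target functions. In particular, no algorithm approximates the computing capacity to within a fixed additive error.
\end{cor}

\begin{IEEEproof}
Let $t\mN$ be obtained by replacing every edge by $t$ parallel edges. A $(k,n)$ code on $t\mN$ is a $(k,tn)$ code on $\mN$, and $t$ copies of a $(k,n)$ code on $\mN$ form a $(tk,n)$ code on $t\mN$. So $\mC(t\mN,f)=t\,\mC(\mN,f)$. If $\mB-\mC$ were bounded, then $\mC(\mN,f)<1$ would hold exactly when $\mB(t\mN,f)<t$ for some $t$. By Theorem~\ref{thm:halting}, we could then enumerate the machines that do not halt, which is impossible.
\end{IEEEproof}

We now state the two external results used to prove Theorem~\ref{thm:halting}. A {\it subgroup test} consists of a finitely generated free group, a finite subset $\Omega$ of it, and a family $\mD$ of subsets of $\Omega$. Given an action of the group on $[k]$, a point $i$ {\it passes} if $\{w\in\Omega:wi=i\}\in\mD$. The {\it sofic value} of the test is the supremum of the fraction of passing points, over all $k$ and all actions.

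\begin{thm}[\cite{BCLV,BCV}]\label{thm:BCLV}
There is an algorithm that maps each Turing machine to a subgroup test whose sofic value is $1$ if and only if the machine halts.\footnote{A test in \cite{BCLV} is a probability distribution on finitely many pairs $(\Omega,\mD)$. Replacing it by the conjunction of the pairs of positive probability does not affect whether the value is $1$.}
\end{thm}

The second result is the theorem of Friedgut, Kalai and Naor \cite{FKN}. If $\chi:\{0,1\}^k\to\{\pm1\}$ has Fourier weight $1-\eta$ on the sets of size one, then $\chi$ differs from some function $\pm(-1)^{x(j)}$ on an $O(\eta)$ fraction of the inputs, with an absolute implied constant.

The reduction passes through the following intermediate problem.

\begin{defn}
A constraint system consists of variables $z_1,\dots,z_m$ partitioned into groups, a view $J_v\subseteq\{1,2,3\}$ for each group $v$, and a relation $\mR\subseteq\{0,1\}^3\times\{0,1\}^m$. A $(k,n)$ assignment specifies each $z_j\in\{0,1\}^k$ as a function of inputs $x_1,x_2,x_3\in\{0,1\}^k$. For each group $v$, the tuple of its variables must depend only on $(x_a:a\in J_v)$ and take at most $2^n$ values. Row $i$ is violated if $(x(i),z(i))\notin\mR$.
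\end{defn}

\subsection{From Constraint Systems to Networks}

The messages of a network code need not be organized in rows. The next lemma forces a good code to commit to one bit per row for each variable, by choosing which of two data bits to reveal.

\begin{lemma}\label{lem:network}
From a constraint system one can compute a network, a Boolean target function and an integer $\kappa$ with the following properties.
\begin{enumerate}
\item A $(k,k)$ assignment with at most $h$ violated rows for every input yields a $(k,k+\kappa h)$ code.
\item Every $(k,n)$ code has $n\ge k$, and yields a $(k,n)$ assignment with at most $\kappa(n-k)$ violated rows on average over uniform inputs.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
{\it Queries.} We first work within one row. For each variable $z_j$, introduce a pair of data bits $d_j=(d_{j,0},d_{j,1})$. A {\it line of type} $z\in\{0,1\}$ is a two-element subset of $\{0,1\}^2$ on which the bit with index $z$ is constant. A {\it query} is a function $q(x,d)$ of $x\in\{0,1\}^3$ and $d=(d_1,\dots,d_m)$. For a nonempty box $B=B_1\times\dots\times B_m$ with $B_j\subseteq\{0,1\}^2$, the {\it cost} of $q$ at $(x,B)$ is the number $|q(x,B)|$ of its values there. Call $(x,B)$ {\it good} if every $B_j$ is a line and the vector $z$ of types satisfies $(x,z)\in\mR$. Otherwise call it {\it bad}.

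For $\xi\in\{0,1\}^3$ and $b\in\{0,1\}^m$, let $q_{\xi,b}$ return $(d_{1,b_1},\dots,d_{m,b_m})$ if $x=\xi$, and a constant otherwise. On a box of lines of types $z$, its cost is
\[
1+\ind{x=\xi}\,\big(2^{\dist(b,z)}-1\big),
\]
where $\dist$ is Hamming distance. The matrix $(2^{\dist(b,z)}-1)_{b,z}$ is $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)^{\otimes m}$ minus the all-one matrix. It has eigenvalue $3^m-2^m$ on the constant vector, and its other eigenvalues have the form $\pm3^j$, so it is invertible. Hence there are rational numbers $\lambda_{\xi,b}$ with
\[
\sum_b\lambda_{\xi,b}\big(2^{\dist(b,z)}-1\big)=\ind{(\xi,z)\notin\mR}\quad\text{for all }\xi,z.
\]
Multiply them by a common denominator $c\ge1$, add a common integer to make them nonnegative, and use the results as multiplicities of the queries $q_{\xi,b}$. On boxes of lines the total cost is then $c_0+c\cdot\ind{(x,z)\notin\mR}$, for some integer $c_0\ge0$.

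Next consider the three queries $d_j$, $d_{j,0}$ and $d_{j,1}$. Their total cost is $3,5,6,7,8$ when $B_j$ is a point, a line, a diagonal pair, a triple, or the whole square, respectively. In every case it is at least
\[
5+\tfrac52(\log|B_j|-1)+\tfrac12\,\ind{B_j\text{ is not a line}}.
\]
Add $2(c_0+1)$ copies of these three queries for each $j$. Let $\mQ$ be the resulting list of queries, with repetitions, and let $\Gamma(x,B)$ be its total cost. With $c_1=5(c_0+1)$ and $c^*=c_0+2mc_1$, we obtain
\begin{align}
\Gamma(x,B)&=c^*+c\cdot\ind{(x,B)\text{ is bad}}&&\text{for boxes of lines},\label{eq:cost1}\\
\Gamma(x,B)&\ge c^*+c_1\sum_j(\log|B_j|-1)+\ind{(x,B)\text{ is bad}}&&\text{for all boxes}.\label{eq:cost2}
\end{align}

{\it The network.} The sources are $x_1,x_2,x_3$, the data bits, a selector bit $\beta_q$ for each $q\in\mQ$, and a table bit $t_{q,a}$ for each $q\in\mQ$ and each $a$ in the range of $q$. The target function is
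\[
f=\bigoplus_{q\in\mQ}\beta_q\,t_{q,\,q(x,d)}.
\]
There is a node called the hub, and the edges are as follows.
\begin{itemize}
\item For each group $v$ with $J_v\neq\emptyset$, there is an edge $e_v$ between two new nodes. Each $x_a$ with $a\in J_v$ has an edge to its tail.
\item For each variable $z_j$, in a group $v$, there is a node $\nu_j$ with one edge to the hub. It receives an edge from each of $d_{j,0}$ and $d_{j,1}$, and one from the head of $e_v$ if $J_v\ne\emptyset$.
\item Each $x_a$ and each table bit has an edge to the hub. The hub has $c^*$ parallel edges to $\rho$.
\item Each source other than the table bits has an edge to $\rho$.
\end{itemize}

{\it Proof of 1).} Send the value of group $v$ on $e_v$, and forward it to the corresponding nodes $\nu_j$. Node $\nu_j$ sends $d_{j,z_j(i)}(i)$ for each row $i$. The hub knows $x$ and hence $z$, so it learns a box $B(i)$ of lines of types $z(i)$ that contains $d(i)$. It sends $t_{q,a}(i)$ for all $i$, $q$ and $a\in q(x(i),B(i))$. By \eqref{eq:cost1}, these are at most $c^*k+ch$ bits. The sink receives $x$, $d$ and $\beta$ directly. It therefore knows which table bits were sent, and can evaluate $f$. Thus $n=k+ch$ suffices.

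{\it Proof of 2).} Fix a code and the inputs $x$ and $d$. Let $E_j\subseteq(\{0,1\}^2)^k$ be the set of values of the $j$th data pair for which $\nu_j$ sends the same message as it does for $d_j$, with $x$ unchanged. Let $B_j(i)$ be the projection of $E_j$ onto row $i$, and $B(i)=\prod_jB_j(i)$.

Replacing $d$ by any $d'\in\prod_jE_j$ does not change the hub's output, whatever the tables are. The selectors do not affect that output either. By running the decoder with every such $d'$, and with one selector switched on at a time, we recover from the hub's output every $t_{q,a}(i)$ with $a\in q(x(i),B(i))$. The table bits are arbitrary, so
\[
c^*n\ge\sum_i\Gamma(x(i),B(i)).
\]
Now let $x$ and $d$ be uniform. The message of $\nu_j$ has $n$ bits, and hence
\[
\E\sum_i\log|B_j(i)|\ge\E\log|E_j|\ge2k-n.
\]
By \eqref{eq:cost2}, the expected number of rows with $(x(i),B(i))$ bad is at most $(c^*+mc_1)(n-k)$. In particular $n\ge k$.

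Fix a value of $d$ for which this bound holds on average over $x$. Let $z_j(i)$ be the type of $B_j(i)$ if that set is a line, and $0$ otherwise. With $d$ fixed, all the variables of a group $v$ are functions of the message on $e_v$, and are constant if $J_v=\emptyset$. They therefore form a $(k,n)$ assignment, and every violated row is bad. Take $\kappa=\max\{c,c^*+mc_1\}$.
\end{IEEEproof}

\subsection{From Subgroup Tests to Constraint Systems}

Fix a subgroup test $(\Omega,\mD)$. Let $W\supseteq\Omega$ be a ball of positive radius about the identity $\id$ of the free group, and choose $p\geq1$ with $2^p>2|\Omega|$. The constraint system has two kinds of groups.
\begin{itemize}
\item For $a\in[p+3]$ and $w\in W$, there is a group with the single variable $z_{a,w}$. Its view is $\{a\}$ if $a\le3$, and is empty otherwise.
\item For each $\phi:\{0,1\}^3\to\{0,1\}$, each $a_1,a_2,a_3\in[p+3]$, and each $w_1,w_2,w_3,u\in W$ with all $w_lu\in W$, there is a group of two variables $(y,y')$ with view $\{1,2,3\}$.
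\end{itemize}
The relation $\mR$ imposes the following conditions on a row.
\begin{enumerate}
\item[(R1)] $z_{a,\id}=x_a$ for $a\le3$.
\item[(R2)] Each pair satisfies $y=\phi(z_{a_1,w_1},z_{a_2,w_2},z_{a_3,w_3})$ and $y'=\phi(z_{a_1,w_1u},z_{a_2,w_2u},z_{a_3,w_3u})$.
\item[(R3)] The set $\Phi=\{w\in\Omega:z_{a,w}=z_{a,\id}\text{ for all }a>3\}$ belongs to $\mD$, and $z_{1,w}=x_1$ for all $w\in\Phi$.
\end{enumerate}

\begin{lemma}\label{lem:complete}
An action on $[k]$ in which $h$ points fail the test yields a $(k,k)$ assignment with at most $h$ violated rows for every input.
\end{lemma}

\begin{IEEEproof}
Join $i$ to $wi$ whenever $w\in\Omega$ and $wi\ne i$. This graph has degrees at most $2|\Omega|$, so it has a proper coloring $i\mapsto(x_4(i),\dots,x_{p+3}(i))\in\{0,1\}^p$. Put $z_{a,w}(i)=x_a(wi)$ for all $a$ and $w$, and define the pairs by (R2). Then $y'(i)=y(ui)$, so each pair takes at most $2^k$ values. In row $i$ we have $\Phi=\{w\in\Omega:wi=i\}$. Hence the row is violated only if $i$ fails.
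\end{IEEEproof}

In the converse below, $o(k)$ denotes a quantity whose ratio to $k$ tends to zero along the given sequence.

\begin{lemma}\label{lem:sound}
Suppose there is a sequence of $(k,n)$ assignments with $n\le k+o(k)$ and with $o(k)$ violated rows on average over uniform inputs. Then the sofic value of the test is $1$.
\end{lemma}

\begin{IEEEproof}
Let $x_1,x_2,x_3$ be independent and uniform. Write $Y\approx Y'$ if the expected Hamming distance between $Y$ and $Y'$ is $o(k)$. For binary vectors this implies $H(Y\mid Y')=o(k)$, by concavity of the binary entropy function. Each pair $(y,y')$ has entropy at most $k+o(k)$. So (R2) yields the following principle, whenever the words involved lie in $W$:
\begin{equation}\label{eq:principle}
\left.\begin{array}{l}
Y\approx\phi(z_{a_1,w_1},z_{a_2,w_2},z_{a_3,w_3}),\quad Y\text{ uniform},\\
Y'\approx\phi(z_{a_1,w_1u},z_{a_2,w_2u},z_{a_3,w_3u})
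\end{array}\right\}\ \Longrightarrow\ H(Y'\mid Y)=o(k).
\end{equation}
We apply it to the exclusive or of two arguments, and to the function $\mux(b,b',b'')$, which equals $b'$ if $b=1$ and $b''$ otherwise.

{\it Step 1: $z_{a,u}$ has nearly full entropy for $a\le3$.} Choose $a'\le3$ with $a'\ne a$. Apply \eqref{eq:principle}, with shift $u^{-1}$, to $Y=z_{a,u}\oplus x_{a'}$ and $Y'=x_a\oplus z_{a',u^{-1}}$. Conditioning also on $x_{a'}$ gives $H(x_a\mid z_{a,u})=o(k)$. Hence $H(z_{a,u})\ge k-o(k)$, and the restriction to any $T\subseteq[k]$ satisfies
\begin{equation}\label{eq:full}
H(z_{a,u}|_T)\ge|T|-o(k),
\end{equation}
uniformly in $T$.

{\it Step 2: $z_{1,u}$ is nearly a permutation of $x_1$, up to a constant.} Identify binary vectors with subsets of $[k]$, and write $z_{1,u}=\zeta(x_1)$. For $A\subseteq[k]$, put
\[
\delta(A)=H\big(z_{2,u}|_{\zeta(A)}\ \big|\ x_2|_A\big).
\]
Apply \eqref{eq:principle} to $Y=\mux(x_1,x_2,x_3)$ and $Y'=\mux(z_{1,u},z_{2,u},z_{3,u})$. Conditioning also on $x_1$ and $x_3$ shows that $\E\,\delta(A)=o(k)$ for uniform $A$. For any $A$ and $A'$, \eqref{eq:full} gives
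\begin{equation}\label{eq:union}
|\zeta(A)\cup\zeta(A')|-o(k)\le H\big(z_{2,u}|_{\zeta(A)\cup\zeta(A')}\big)\le|A\cup A'|+\delta(A)+\delta(A').
\end{equation}
Let $A$ be uniform, and obtain $A'$ by flipping each of its bits independently with probability $1/4$. Then $A'$ is uniform and $\E|A\cup A'|=5k/8$. Let $\chi_i(A)=-1$ if $i\in\zeta(A)$, and $\chi_i(A)=1$ otherwise. Since $H(z_{1,u})\ge k-o(k)$, subadditivity of entropy gives $\sum_i|\E\chi_i|=o(k)$. Moreover,
\[
\E|\zeta(A)\cup\zeta(A')|=\sum_i\Big(\tfrac34-\tfrac12\E\chi_i-\tfrac14\E[\chi_i(A)\chi_i(A')]\Big).
\]
Thus \eqref{eq:union} implies $\sum_i\E[\chi_i(A)\chi_i(A')]\ge k/2-o(k)$. Let $1-\eta_i$ be the Fourier weight of $\chi_i$ on the sets of size one. Then
\[
\E[\chi_i(A)\chi_i(A')]=\sum_{T\subseteq[k]}2^{-|T|}\hat\chi_i(T)^2\le(\E\chi_i)^2+\tfrac12-\tfrac14\eta_i,
\]
so $\sum_i\eta_i=o(k)$. Applying the Friedgut--Kalai--Naor theorem to each $\chi_i$, we obtain a map $\pi_u:[k]\to[k]$ and a constant vector $\alpha_u$ with
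\[
z_{1,u}\approx(x_1\circ\pi_u)\oplus\alpha_u.
\]
By Step~1, the image of $\pi_u$ has $k-o(k)$ elements. After changing $o(k)$ values, we may assume that $\pi_u$ is a permutation. By symmetry, $z_{2,u}\approx(x_2\circ\pi'_u)\oplus\alpha'_u$ for a permutation $\pi'_u$ and a constant $\alpha_u'$. By (R1), we may take $\pi_{\id}$ and $\pi'_{\id}$ to be the identity.

{\it Step 3: the permutations nearly form an action.} Let $w,u,wu\in W$. Apply \eqref{eq:principle} to
\[
Y=(x_1\circ\pi_w)\oplus\alpha_w\oplus x_2,\qquad Y'=(x_1\circ\pi_{wu})\oplus\alpha_{wu}\oplus(x_2\circ\pi'_u)\oplus\alpha'_u.
\]
Up to a constant, $Y'\oplus(Y\circ\pi'_u)$ equals $(x_1\circ\pi_{wu})\oplus(x_1\circ\pi_w\pi'_u)$. This vector is independent of $Y$, so its entropy is $H(Y'\mid Y)=o(k)$. It is a linear function of $x_1$ whose rank is $k$ minus the number of cycles of $\pi_{wu}(\pi_w\pi'_u)^{-1}$. That rank is at least half the number of points at which $\pi_{wu}$ and $\pi_w\pi'_u$ differ. Hence $\pi_{wu}\approx\pi_w\pi'_u$.

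Taking $w=\id$ gives $\pi_u\approx\pi'_u$, and so $\pi_{wu}\approx\pi_w\pi_u$. Let each free generator $\gamma$ act on $[k]$ by $\pi_\gamma$. Then $\pi_{\gamma^{-1}}\approx\pi_\gamma^{-1}$. By induction on the length of $w\in W$, we have $\pi_w(i)=\pi'_w(i)=wi$ for all but $o(k)$ points $i$.

{\it Step 4: the colors follow the action.} For $a>3$ the vectors $z_{a,w}$ are constant. Apply \eqref{eq:principle} to
\[
Y=\mux(z_{a,\id},x_1,x_2),\qquad Y'=\mux\big(z_{a,w},(x_1\circ w)\oplus\alpha_w,(x_2\circ w)\oplus\alpha'_w\big).
\]
If $z_{a,w}(i)\ne z_{a,\id}(wi)$, then $Y'(i)$ reveals whichever of $x_1(wi)$ and $x_2(wi)$ is omitted from $Y$. These omitted bits are independent of one another and of $Y$. So there are only $o(k)$ such points $i$.

{\it Step 5: almost every point passes.} By Steps 2--4 and Markov's inequality, all but $o(k)$ points $i$ have the following properties:
\begin{itemize}
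\item row $i$ is violated with probability less than $1/4$;
\item for each $w\in\Omega$, $z_{1,w}(i)=x_1(wi)\oplus\alpha_w(i)$ with probability greater than $3/4$;
\item $z_{a,w}(i)=z_{a,\id}(wi)$ for all $a>3$ and $w\in\Omega$.
\end{itemize}
Fix such an $i$. The set $\Phi$ in row $i$ does not depend on the inputs, so $\Phi\in\mD$. If $w\in\Omega$ and $wi=i$, then $w\in\Phi$ by the third property. Conversely, let $w\in\Phi$. By (R3) and the first two properties, $x_1(i)=x_1(wi)\oplus\alpha_w(i)$ with probability greater than $1/2$, which forces $wi=i$. Thus $\{w\in\Omega:wi=i\}=\Phi\in\mD$, and $i$ passes.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:halting}]
Given a machine, form the test of Theorem~\ref{thm:BCLV}, then the constraint system above, and then the pair $(\mN,f)$ of Lemma~\ref{lem:network}. That lemma gives $\mC(\mN,f)\le1$. If the sofic value is $1$, then Lemma~\ref{lem:complete} and the first part of Lemma~\ref{lem:network} give codes whose rates tend to $1$. If $\mC(\mN,f)=1$, then the second part of Lemma~\ref{lem:network} and Lemma~\ref{lem:sound} show that the sofic value is $1$. Hence $\mC(\mN,f)=1$ if and only if the machine halts.
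\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have given a computable general upper bound on the computing capacity that improves the strong-partition bound, in some cases by an arbitrarily large factor. It is exact for all functions over nested networks of sufficient width. It is not always tight, and by Corollary~\ref{cor:nobound} no effective upper bound can be. We have also shown that the capacity for the binary maximum function over the reverse butterfly network is strictly less than $2$.

Two questions remain open. The first is the exact capacity of the reverse butterfly example, which we have only located between $1.730$ and $1.997$. The second is whether some effective upper bound is always within a constant {\it factor} of the capacity, since Corollary~\ref{cor:nobound} excludes only a constant additive error.

\end{document}
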